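\documentclass{amsart}
\usepackage{amssymb,amsmath}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb C}
\newcommand{\cp}{\mathbb{CP}^1}
\newcommand{\pslc}{\mathrm{PSL}_2\mathbb C}
\newcommand{\slc}{\mathrm{SL}_2\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\Pl}{\mathcal P_\lambda}
\newcommand{\T}{\mathcal T}
\newcommand{\e}{\varepsilon}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\hol}{hol}
\DeclareMathOperator{\ob}{ob}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\per}{per}

\begin{document}

\title[The rank of the Teichm\"uller map]{Branched projective structures with fixed holonomy: the Teichm\"uller map has maximal rank on every stratum}
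\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Complex projective structures, movements of branch points, holonomy, apparent singularities, Darboux transformations.}
\subjclass[2020]{57M50, 14H15, 34M56, 32G15}

\begin{abstract}
We consider branched complex projective structures on a closed surface of genus $g\geq2$, with a given non-elementary holonomy and $n$ branch points of given orders. We prove that on every component of their deformation space the map to Teichm\"uller space has generic rank $\min(n,3g-3)$, whatever the orders are. We also describe its critical points. When the total branching order is at most $2g-2$, a structure is critical for the full holonomy fiber if and only if its branching divisor is canonical.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $S$ be a closed oriented surface of genus $g\geq2$. A branched complex projective structure (BPS) on $S$ is given by charts which are finite branched covers of open subsets of $\cp$ and differ by M\"obius transformations. It determines a point of the Teichm\"uller space $\T(S)$ and a holonomy representation $\rho:\pi_1(S)\to\pslc$. This paper is about how much the first invariant can vary when the second is fixed.

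Assume that $\rho$ is non-elementary, that is, it has no finite orbit in $\mathbb H^3\cup\cp$. Gallo, Kapovich and Marden \cite{GKM00} showed that $\rho$ is the holonomy of a BPS, and Le Fils \cite{LF23} determined the possible orders of the branch points. By Calsamiglia, Deroin and Francaviglia \cite{CDF14}, the structures with holonomy $\rho$ and total branching order $k$ form a complex manifold $\M_{k,\rho}$ of dimension $k$. Those whose branch points have orders $\lambda=(\lambda_1,\dots,\lambda_n)$ form a stratum $\M_{\lambda,\rho}$ of dimension $n$. Recording the complex structure gives holomorphic maps
$$\pi:\M_{k,\rho}\to\T(S),\qquad \pi^\lambda:\M_{\lambda,\rho}\to\T(S).$$

Hejhal \cite{He75} proved that $\pi$ is injective for $k<2g-2$. For $k=2g-2$ it can contract rational curves, which come from $\mathfrak{sl}_2$-systems \cite{CDHL19}. Francaviglia and Ruffoni \cite[Theorems 1.1 and 1.2]{FR21} proved that for $k\le 2g-2$ a critical point of $\pi^\lambda$ is branched on a canonical divisor. They obtained the converse for simply branched hyperelliptic structures, and asked whether $\pi$ is an immersion for $k<2g-2$. Our first result removes the hyperelliptic hypothesis and the bound on $k$, and answers their question. A point is called critical if the differential is neither injective nor surjective there.

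\begin{theorem}\label{thm:crit}
Let $\rho$ be non-elementary and let $\sigma\in\M_{\lambda,\rho}\subseteq\M_{k,\rho}$ have complex structure $X$ and branching divisor $D=\sum\lambda_jp_j$. Then
$$\ker d\pi_\sigma\cong H^0(X,T_X(D)),\qquad (\operatorname{coker} d\pi_\sigma)^*\cong H^0(X,K_X^2(-D)).$$
A vector field $\xi\in H^0(X,T_X(D))$ lies in $\ker d\pi^\lambda_\sigma$ if and only if, for every $j$ and a projective chart $w$ at $p_j$, the function $dw(\xi)$ is constant modulo functions vanishing to order $\lambda_j$ at $p_j$.

In particular $\pi$ is an immersion for $k<2g-2$, and for $k\leq2g-2$ the structure $\sigma$ is critical for $\pi$ if and only if $D$ is canonical.
\end{theorem}

This statement is elementary, and its ingredients are close to known ones: see Mondello \cite[Remark 4.7]{Mo08} on Schiffer variations, and the role of $K_X^2(-D)$ in Billon's construction of the moduli space of BPSs \cite{Bi22}. It leaves the main question open, since it does not say how often the criterion is met. For $k<2g-2$ the rank is maximal for degree reasons. For larger $k$, a whole component of a stratum could consist of critical points. Our main result is that this never happens.

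\begin{theorem}\label{thm:main}
Let $g\geq2$, let $\rho:\pi_1(S)\to\pslc$ be non-elementary, and let $\lambda=(\lambda_1,\dots,\lambda_n)$ be any partition. Then $\pi^\lambda$ has rank $\min(n,3g-3)$ outside a nowhere dense analytic subset of $\M_{\lambda,\rho}$. In particular, for every $k$, the map $\pi$ has generic rank $\min(k,3g-3)$ on every component of $\M_{k,\rho}$.
\end{theorem}

So for $n\leq3g-3$ the general structure in any component is locally determined by its complex structure, and for $n\geq3g-3$ every component covers an open subset of $\T(S)$. The rank is the largest that the dimensions allow. The exceptional set cannot be omitted, because of the contracted curves mentioned above.

The closest earlier result beyond the range $k\leq2g-2$ that we know of is due to Biswas, Heu and Hurtubise \cite{BHH17}: the general bundle in an isomonodromic family of irreducible rank two connections is very stable. In our terms, $\pi$ is submersive along its general fibers. This gives no information on components lying over a proper subvariety of $\T(S)$, nor on the rank along the lower strata. Collisions of branch points on a fixed Riemann surface were recently studied in \cite{DFT26}.

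The proof of Theorem \ref{thm:main} is by contradiction. If the rank drops on an open set, the quadratic differentials conormal to the image integrate to actual deformations. This forces the image to be a hypersurface, and turns the fibers into isospectral families of Schr\"odinger operators which have no local monodromy for any value of the spectral parameter. Such operators are classical on the line and on elliptic curves \cite{AMM77,DG86}; see \cite{GM26} for recent work. Darboux transformations then show that the offending component is algebraic, and the classification of rank two local systems \cite{CS08,LPT16} rules this out.

Section \ref{sec:prelim} sets up the deformation theory. Section \ref{sec:local} proves Theorem \ref{thm:crit} and a compactness lemma. Section \ref{sec:deg} describes what happens where the rank drops, and Section \ref{sec:rigid} completes the proof of Theorem \ref{thm:main}.

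\section{Preliminaries}\label{sec:prelim}

We fix $\lambda$, with $n\geq1$, and put $m_j=\lambda_j+1$. We write $Q(X)=H^0(X,K_X^2)$ for the cotangent space of $\T(S)$ at $X$. Non-elementary representations are irreducible and have trivial centralizer. They form an open subset of the smooth locus of the affine character variety $\chi(S)$.

\subsection{Strata and movements of branch points}\label{sec:charts}

Let $\Pl$ be the space of marked BPSs with numbered branch points $p_1,\dots,p_n$ of orders $\lambda_1,\dots,\lambda_n$, and arbitrary holonomy. Numbering the points does not affect any rank. Besides $\pi:\Pl\to\T(S)$ and $\hol:\Pl\to\chi(S)$ we use the pointed map
$$\hat\pi(\sigma)=(X,p_1,\dots,p_n).$$
A coordinate $z$ centered at $p_j$ is \emph{adapted} to $\sigma$ if $w=q_j+z^{m_j}$ is a projective chart, for some $q_j\in\C$.

Let $\sigma$ have non-elementary holonomy $\rho$. Choose small discs $\Delta_j$ around the $p_j$, and let $S^\circ$ be their complement. We recall the local models of \cite[Appendix]{CDF14}. A neighborhood of $\sigma$ in $\M_{k,\rho}$ is obtained by keeping the projective surface $S^\circ$ and regluing each $\Delta_j$ with the chart
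\begin{equation}\label{eq:model}
w=q_j+z^{m_j}+t_{j,m_j-2}z^{m_j-2}+\dots+t_{j,0}.
\end{equation}
The stratum is the locus where only the $t_{j,0}$ vary, so the critical values $q_1,\dots,q_n$ are coordinates on it. Applying the Ehresmann--Thurston principle on $S^\circ$, one sees that $(\hol,q_1,\dots,q_n)$ is a local chart of $\Pl$ (see also \cite{Bi22}). We call the fibers of $\hol$ \emph{leaves}, and write $\partial_j=\partial/\partial q_j$.

The vector $\partial_j$ changes the gluing of $\Delta_j$ by the vector field $\partial_w=z^{1-m_j}\partial_z/m_j$. With a suitable sign convention, $d\hat\pi(\partial_j)$ is therefore the class in $H^1(X,T_X(-\sum p_i))$ of this local field, taken modulo holomorphic fields vanishing at $p_j$. In particular (compare \cite[\S3.3]{FR21})
\begin{equation}\label{eq:pairing}
\langle\phi,d\pi(\partial_j)\rangle=\Res_{p_j}\frac{\phi}{dw},\qquad\phi\in Q(X).
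\end{equation}

\subsection{Apparent singularities}

Let $f$ be a developing map of $\sigma$ and $x$ a local coordinate. The functions $(f')^{-1/2}$ and $f(f')^{-1/2}$ solve
$$y''=uy,\qquad u=-\tfrac12\{f,x\},$$
where $\{f,x\}$ is the Schwarzian derivative and $y$ is regarded as a section of $K_X^{-1/2}$. We identify $\sigma$ with this equation. For $\phi\in Q(X)$ we denote by $\sigma+\phi$ the equation $y''=(u+\phi)y$. It is called \emph{apparent} if its local monodromies are $\pm1$, that is, if it is again a point of $\Pl$.

In an adapted coordinate at $p_j$, with $m=m_j$, we have $u=(m^2-1)/4z^2$. Write $\phi=\sum c_lz^l\,dz^2$. The method of Frobenius produces
$$y_\phi=z^{(1-m)/2}\sum_{i<m}a_iz^i,\qquad a_0=1,\qquad i(i-m)a_i=\sum_{l=0}^{i-2}c_la_{i-2-l}.$$
The local monodromy is $\pm1$, and $y_\phi$ is the beginning of a solution, exactly when
$$\ob_j(\sigma,\phi):=\sum_{l=0}^{m-2}c_la_{m-2-l}$$
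vanishes. In that case the monodromy is $(-1)^{m-1}$. All of this also makes sense with coefficients in $\C_N=\C[\e]/(\e^N)$.

\begin{lemma}\label{lem:ob}
Regard $\ob_j$ and $y_\phi$ as polynomials in the $c_l$. Below, $C$ denotes non-zero constants and dots denote terms of lower degree.
\begin{enumerate}
\item If $m=2\nu$ then $\ob_j=Cc_0^\nu+\cdots$. If $m=2\nu+1$ then $\ob_j=Cc_0^{\nu-1}c_1+\cdots$.
\item If $m=2\nu+1$, the coefficient of $z^0$ in $y_\phi^2$ is $Cc_0^\nu+\cdots$, and the coefficients of the negative powers have degree less than $\nu$.
\item The derivative of $\ob_j$ at $\phi$ in the direction $\dot\phi$ is $\Res_{p_j}\dot\phi\,y_\phi^2$. At $\phi=0$ it equals $m_j\langle\dot\phi,d\pi(\partial_j)\rangle$.
\end{enumerate}
\end{lemma}
\begin{proof}
Give $c_l$ the weight $l+2$. Then $a_i$ has weight $i$ and $\ob_j$ has weight $m$. Since $i(i-m)<0$ for $0<i<m$, every monomial of weight $i$ and degree $d$ occurs in $a_i$ with a coefficient of sign $(-1)^d$. So no cancellation takes place, and (1) and (2) follow.

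For (3), let $L=\partial_z^2-u-\phi$ and $y=y_\phi$. Then $Ly=-\ob_jz^{(m-3)/2}(1+O(z))$ if $\ob_j\neq0$, and in all cases $Ly=O(z^{(m-3)/2})$ and $\ob_j=-\Res yLy$. Differentiating and integrating by parts, the derivative of $\ob_j$ is $\Res\dot\phi y^2-2\Res\dot yLy$. The last residue vanishes because $\dot y=O(z^{(3-m)/2})$.
\end{proof}

\subsection{Variations of holonomy}\label{sec:goldman}

Let $\mathfrak g$ be the local system of projective vector fields of the equation $y''=uy$. It is the kernel of the operator
$$\mathcal Db=-\tfrac12b'''+2ub'+u'b,$$
which sends vector fields to quadratic differentials. If $u$ and its developing map $F$ vary by $\dot u$ and $\dot F$, then $\dot u=\mathcal D(\dot F\partial_F)$. The variation of holonomy is the class $[\dot u]\in H^1(S^\circ,\mathfrak g)$ which obstructs solving $\mathcal Db=\dot u$ globally.

Suppose that two holomorphic quadratic differentials $\alpha,\beta$ on $S^\circ$ lie in the image of $\mathcal D$ near each circle $\partial\Delta_i$, say $\alpha=\mathcal Db_i$. Their classes then belong to $H^1(S,\mathfrak g)$. Goldman's symplectic form \cite{Go84}, which is the cup product, is given by the classical bilinear relation
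\begin{equation}\label{eq:bilinear}
\omega([\alpha],[\beta])=\frac1{2\pi i}\sum_i\oint_{\partial\Delta_i}b_i\beta,
\end{equation}
once $\omega$ is suitably normalized. Indeed, in a projective chart $F$ the class $[\alpha]$ is represented, up to a constant, by the holomorphic $\mathfrak g$-valued form $\alpha(F)\,(F-\zeta)^2\partial_\zeta\,dF$. Its primitive near $\partial\Delta_i$ is the projective field osculating $b_i$. The wedge product of two holomorphic forms is zero, so Stokes' theorem leaves only the boundary terms. The same argument works with coefficients in $\C_N$.

\section{The local structure of the Teichm\"uller map}\label{sec:local}

In this section we compute the differential of $\pi$. We then show that families of structures on a fixed Riemann surface behave like compact families.

\subsection{Critical points}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
In the model \eqref{eq:model}, the vector $\partial/\partial t_{j,i}$ changes the gluing of $\Delta_j$ by the field $z^i\partial_w=z^{i+1-m_j}\partial_z/m_j$. For $0\leq i\leq m_j-2$ these fields form a basis of the principal parts of $T_X(D)$ at $p_j$. Hence $d\pi_\sigma$ is the middle arrow of the exact sequence
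$$0\to H^0(T_X(D))\to H^0(T_X(D)/T_X)\to H^1(T_X)\to H^1(T_X(D))\to0.$$
Serre duality gives the first assertion. The stratum is tangent to the principal parts proportional to $\partial_w$ at each $p_j$, which is the stated condition on $dw(\xi)$. Finally $T_X(D)$ has degree $k-(2g-2)$. So for $k\leq 2g-2<3g-3$ it has a non-zero section if and only if it is trivial, and this is equivalent to $\sigma$ being critical.
\end{proof}

\subsection{Families on a fixed Riemann surface}

The structures of $\Pl$ lying over a given $X\in\T(S)$ form an algebraic variety $\Pl(X)$, since apparentness is a polynomial condition.

\begin{definition}
A constructible subset of $\Pl(X)$ is \emph{tame} if every sequence in it has a subsequence whose equations converge locally uniformly outside a finite subset of $X$.
\end{definition}

\begin{lemma}\label{lem:tame}
The structures in $\Pl(X)$ with a given non-elementary holonomy $\rho$ form a tame set. So do the structures whose holonomy is conjugate into the group of translations.
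\end{lemma}
\begin{proof}
Write the flat $\cp$-bundle of $\rho$ as $\mathbb P(E)$. A BPS with holonomy $\rho$ is a section of it, that is, a line subbundle of $E$, whose degree is determined by $k$. The rank one subsheaves of $E$ of this degree form a projective variety, a Quot scheme. In a local flat trivialization of $\mathbb P(E)$, such a subsheaf is given by a pair $(y_1,y_2)$. Its Wronskian is not identically zero, because $\rho$ has no fixed point in $\cp$. The Schwarzian of $y_1/y_2$ depends algebraically on the subsheaf, and continuously away from the zeros of the Wronskian. This proves the first claim.

In the second case the differential $dF$ of a suitable developing map is a meromorphic $1$-form with at most $k$ zeros, and hence at most $k$ poles. Up to scale, these forms are parametrized by a projective bundle over $\mathrm{Sym}^kX$. The Schwarzian is a rational expression in $dF$ and its derivatives, and we conclude in the same way.
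\end{proof}

\begin{lemma}\label{lem:liouville}
Let $t\mapsto\sigma_t$ be a holomorphic map from a connected manifold to a tame set.
\begin{enumerate}
\item If the branch points of $\sigma_t$ do not depend on $t$, neither does $\sigma_t$.
\item Let $\phi$ belong to $Q(X)$ or to $Q(X)\otimes\C_N$. If $\sigma_t+\phi$ is apparent for all $t$, then $\hol(\sigma_t+\phi)$, as a point of $\chi(S)$ over $\C$ or $\C_N$, does not depend on $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
The Zariski closure of the family is irreducible. It has a smooth Zariski open dense subset $V$ which lies in the tame set and on which the hypothesis still holds. Bounded holomorphic functions on $V$ are constant.

In case (1), the value of $u$ at a point which is not a branch point is bounded on $V$, by tameness and the maximum principle. In case (2), take a regular function on $\chi(S)$ and evaluate it on $\hol(\sigma+\phi)$. The result is bounded along a convergent subsequence, because generators of $\pi_1(S)$ can be chosen to avoid any finite set. Hence it is bounded on $V$.
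\end{proof}

By (1), the restriction of $\hat\pi$ to a non-elementary leaf has discrete fibers. So it has rank $n$ on a dense open set.

\section{Degenerate leaves}\label{sec:deg}

If Theorem \ref{thm:main} fails, the constant rank theorem provides an open set of the following kind. This section works out its properties.

\begin{definition}
An open subset $U$ of a non-elementary leaf, contained in a chart $(q_1,\dots,q_n)$, is \emph{degenerate} if $\pi|_U$ is a submersion, with connected fibers of positive dimension, onto a locally closed submanifold $Y\subset\T(S)$ of positive codimension.
\end{definition}

\subsection{Integrating the conormal directions}

By Lemma \ref{lem:ob}(3), if $\psi$ is conormal to $Y$ then $\sigma+\e\psi$ is apparent to first order. We show that there are no higher obstructions. The induction is in the spirit of the $T^1$-lifting method \cite{Ka92}.

\begin{proposition}\label{prop:formal}
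Let $U\to Y$ be degenerate, let $X\in Y$, and let $\psi\in Q(X)$ be conormal to $Y$. There is a series $\phi=\e\psi+\e^2\phi_2+\cdots\in Q(X)[[\e]]$ such that $\ob_j(\sigma,\phi)=0$ for every $j$ and every $\sigma\in U$ lying over $X$.
\end{proposition}
\begin{proof}
Shrink $Y$ around $X$ so that $\psi$ extends to a conormal section and the restriction map $T^*\T(S)|_Y\to T^*Y$ splits. We construct the $\phi_i$ as sections of $T^*\T(S)|_Y$. Suppose that $N\geq2$ and that $\phi=\e\psi+\dots+\e^{N-1}\phi_{N-1}$ satisfies
$$\ob_j(\sigma,\phi)=h_j(\sigma)\e^N+O(\e^{N+1})$$
on $U$. Adding $\e^N\phi_N$ to $\phi$ adds $m_j\langle\phi_N,d\pi(\partial_j)\rangle$ to $h_j$. So it suffices to show that the $1$-form $\theta=\sum_j (h_j/m_j)\,dq_j$ is pulled back from $Y$.

Let $\rho_\e=\hol(\sigma+\phi)$, a $\C_N$-point of $\chi(S)$. By Lemmas \ref{lem:tame} and \ref{lem:liouville} it is a function on $Y$. Its differential $d\rho_\e$ is divisible by $\e$, because $U$ lies in a leaf, and $\partial_\e\rho_\e$ is defined modulo $\e^{N-1}$. Therefore
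$$\Omega=\omega(d\rho_\e,\partial_\e\rho_\e)$$
is a $1$-form defined modulo $\e^N$, and it is pulled back from $Y$.

We compute $\Omega(\partial_j)$. The projective surface $S^\circ$ does not depend on $\sigma\in U$. On it, the classes $\e^{-1}\partial_j\rho_\e$ and $\partial_\e\rho_\e$ are represented by $\e^{-1}\partial_j\phi$ and $\partial_\e\phi$, where $\partial_j$ is taken at fixed $w$. Near $p_i$, modulo $\e^N$, the Frobenius solutions give a chart $F_i=q_i+z^{m_i}(1+O(z))$ of $\sigma+\phi$, with $F_i\equiv w$ modulo $\e$. Since $w=q_i+z^{m_i}$, we have
$$\partial_jF_i\big|_w=\delta_{ij}\Big(1-\frac{dF_i}{dw}\Big)+O(z^{m_i+1}).$$
Hence $\partial_j\phi=\mathcal Db_i$ near $\partial\Delta_i$, where $b_i=(\partial_jF_i|_w)\,\partial_{F_i}$ is divisible by $\e$ and satisfies
$$b_i=\delta_{ij}(\partial_{F_i}-\partial_w)+\text{a holomorphic field on }\Delta_i.$$
The field $\partial_{F_j}$ has the same principal part as $y_\phi^2\,\partial_z/m_j$. Apply \eqref{eq:bilinear} over $\C_{N-1}$ and multiply by $\e$. By Lemma \ref{lem:ob}(3) we obtain
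$$\Omega(\partial_j)\equiv\frac1{m_j}\,\partial_\e\ob_j(\sigma,\phi)-\Res_{p_j}\frac{\partial_\e\phi}{dw}\pmod{\e^N}.$$
The last term has degree at most $N-2$ in $\e$. So the coefficient of $\e^{N-1}$ in $\Omega$ is $N\theta$, and $\theta$ is pulled back from $Y$.
\end{proof}

\begin{proposition}\label{prop:line}
Let $U\to Y$ be degenerate. Then $Y$ is a hypersurface. If $\psi$ is conormal to $Y$ at $\pi(\sigma)$, then $\sigma+\e\psi$ is apparent for all $\e\in\C$. If $p_j$ is not constant on some fiber of $U\to Y$, then $m_j$ is odd.
\end{proposition}
\begin{proof}
Let $\mathcal F$ be the fiber over $X$, and let $\psi\neq0$ be conormal at $X$. By Lemma \ref{lem:liouville}(1), some $p_j$ is non-constant on $\mathcal F$. Fix any such $j$.

The Zariski closure in $Q(X)$ of the formal arc of Proposition \ref{prop:formal} is an irreducible variety $A$ of positive dimension containing $0$. The equation $\sigma+\phi$ is apparent for all $\phi\in A$ and $\sigma\in\mathcal F$. For $\sigma\in\mathcal F$, let $c_l^\sigma(\phi)$ be the Taylor coefficients of $\phi$ in an adapted coordinate at $p_j(\sigma)$, and set
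$$\ell=\{\phi\in Q(X)\mid c_1^\sigma(\phi)=0\text{ for all }\sigma\in\mathcal F\}.$$
The ratio of two non-zero elements of $\ell$ has zero derivative at $p_j(\sigma)$ for general $\sigma$. These points fill an open subset of $X$, so $\dim\ell\leq1$.

Take a sequence $\phi^{(i)}\to\infty$ in $A$. After passing to a subsequence, $\phi^{(i)}/\|\phi^{(i)}\|$ tends to some $\phi^\infty\neq0$. For $\sigma$ in a dense subset of $\mathcal F$ we have $c_0^\sigma(\phi^\infty)\neq0$. For such $\sigma$, apply Lemma \ref{lem:ob}(1) to the equation $\ob_j(\sigma,\phi^{(i)})=0$. It shows that $m_j$ is odd and that $c_1^\sigma(\phi^{(i)})$ is bounded. Finitely many of these forms $c_1^\sigma$ cut out $\ell$, so the subsequence is bounded modulo $\ell$.

It follows that $A$ is bounded modulo $\ell$. As $A$ is irreducible and contains $0$, we get $A\subseteq\ell$. Hence $A=\ell$ is a line, and it contains $\psi$. Since $\ell$ does not depend on $\psi$, the conormal space is equal to $\ell$.
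\end{proof}

\begin{remark}
Theorem \ref{thm:main} already follows if $n\leq3g-4$, or if all the $\lambda_j$ are odd, as in the principal stratum. The rest of the paper excludes the hypersurface in the remaining cases.
\end{remark}

\subsection{Isospectral fibers}

Let $\sigma$ belong to a degenerate set, and let $\psi\neq0$ be conormal. We call $\e_0\in\C$ \emph{central} for $(\sigma,\psi)$ if
$$\tr^2\big(\hol(\sigma+\e\psi)(\gamma)\big)=4+O\big((\e-\e_0)^2\big)\qquad\text{for all }\gamma\in\pi_1(S).$$
Central values form a discrete set not containing $0$. By Lemma \ref{lem:liouville}(2), they are the same for all $\sigma$ in a fiber.

\begin{proposition}\label{prop:darboux}
Let $\Delta$ be an embedded holomorphic disc in a fiber of a degenerate set $U\to Y$. Then:
\begin{enumerate}
\item there is a central value;
\item at least two branch points are non-constant on $\Delta$.
\end{enumerate}
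\end{proposition}
\begin{proof}
Let $Z\subset X$ consist of the zeros of $\psi$ and the branch points which are constant on $\Delta$. Choose $x_0\notin Z$. Shrink $\Delta$ so that the other branch points move injectively, in disjoint discs avoiding $Z\cup\{x_0\}$. In a coordinate $x$ with $\psi=dx^2$, the equation $\sigma+\e\psi$ reads
$$L_\sigma y=\e y,\qquad L_\sigma=\partial_x^2-u_\sigma.$$
Fix a square root of $K_X$. The moving branch points have $m_j$ odd, so their local monodromy is trivial. We thus get monodromy representations $M_\sigma(\e):\pi_1(X\setminus Z,x_0)\to\slc$, acting on the Cauchy data at $x_0$ and entire in $\e$. Their traces do not depend on $\sigma\in\Delta$, by Lemma \ref{lem:liouville}(2) and connectedness. They are irreducible for $\e=0$, and hence for all $\e$ outside a discrete set.

\smallskip
\emph{Step 1: intertwiners.} Let $\sigma,\tau\in\Delta$. For general $\e$, the representations $M_\sigma(\e)$ and $M_\tau(\e)$ are conjugate. So there is a non-zero single-valued operator $G=a+b\,\partial_x$ on $K_X^{-1/2}$ which sends solutions of $\sigma+\e\psi$ to solutions of $\tau+\e\psi$. In any local coordinate its coefficients are bilinear in the solutions and their derivatives. They are therefore meromorphic, with poles bounded independently of $\e$.

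Thus $G$ solves a linear system in finitely many unknowns, whose coefficients are polynomial in $\e$. We may choose a solution $G_{\sigma\tau}(\e)$ which is polynomial in $\e$ and non-zero for every $\e$. On Cauchy data it acts by a non-zero matrix
$$\begin{pmatrix}a&b\\a'+b(u_\sigma+\e)&a+b'\end{pmatrix},\qquad P_{\sigma\tau}(\e)=a^2+ab'-a'b-b^2(u_\sigma+\e).$$
Here $P_{\sigma\tau}$ is the determinant. It does not depend on $x$, because Wronskians are constant. Its degree in $\e$ is $d=\max(2\deg a,\,2\deg b+1)$.

Write $a=\sum a_i\e^i$ and $b=\sum b_i\e^i$, and put $\mathcal G=\sum(a_i+b_i\partial_x)L_\sigma^i$. This operator has order $d$. Its leading coefficient is constant, since its square is, up to sign, the leading coefficient of $P_{\sigma\tau}$. Moreover $\mathcal GL_\sigma=L_\tau\mathcal G$, because the two sides agree on all eigenfunctions of $L_\sigma$. Rescale $\mathcal G$ locally to the form $\partial_x^d+g_1\partial_x^{d-1}+\cdots$. Comparing the coefficients of $\partial_x^d$ gives the formula of Darboux and Crum \cite{Cr55}
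\begin{equation}\label{eq:crum}
u_\tau-u_\sigma=2g_1',\qquad g_1=-W'/W,
\end{equation}
where $W$ is the Wronskian of a basis of $\ker\mathcal G$. In particular $d>0$ when $\sigma\neq\tau$.

\smallskip
\emph{Step 2: lattices.} Fix $\sigma_0\in\Delta$. For $\e_0\in\C$ let $R=\C[[\e-\e_0]]$, and consider the tree of homothety classes of $R$-lattices in $\C((\e-\e_0))^2$ \cite[Chapter II]{Se80}. The neighbors of a lattice $\Lambda$ are the lines in $\Lambda/(\e-\e_0)\Lambda$. The vertices fixed by $M_{\sigma_0}$ form a subtree.

If a vertex of this subtree has three neighbors in it, the group acts on $\Lambda/(\e-\e_0)\Lambda$ by $\pm1$. As its elements have determinant $1$, their traces are then $\pm2+O((\e-\e_0)^2)$. So the subtree is countable whenever $\e_0$ is not central.

Each $\sigma\in\Delta$ determines a fixed vertex $\Lambda_{\e_0}(\sigma)=[G_{\sigma\sigma_0}R^2]$. By Schur's lemma $G_{\tau\sigma_0}G_{\sigma\tau}$ is proportional to $G_{\sigma\sigma_0}$. Since $G_{\sigma\tau}(\e_0)\neq0$, it follows that
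$$\Lambda_{\e_0}(\sigma)\neq\Lambda_{\e_0}(\tau)\iff P_{\sigma\tau}(\e_0)=0.$$
In particular $\Lambda_{\e_0}(\sigma)=[R^2]$ for all but finitely many $\e_0$. The exceptions lie in the countable set where $M_{\sigma_0}(\e_0)$ is reducible. Hence the collection of the $\Lambda_{\e_0}(\sigma)$, for non-central $\e_0$, takes only countably many values. It is constant on an uncountable set $\Delta'\subseteq\Delta$. For distinct $\sigma,\tau\in\Delta'$, the polynomial $P_{\sigma\tau}$ is non-constant and all of its roots are central. This proves (1).

\smallskip
\emph{Step 3: a linear equivalence.} Let $\sigma,\tau\in\Delta'$ be distinct. The operator $L_\sigma$ acts on the local system $\ker\mathcal G$. An eigenvector with eigenvalue $\e_0$ is killed by $G_{\sigma\tau}(\e_0)$, so $\e_0$ is a root of $P_{\sigma\tau}$ and is central. Filter each generalized eigenspace by the kernels of the powers of $L_\sigma-\e_0$. The graded pieces embed in the local system of solutions of $\sigma+\e_0\psi$, whose monodromy has eigenvalues $\pm1$. So the monodromy of $\ker\mathcal G$ has determinant $\pm1$.

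The coordinate $x$ is defined up to $x\mapsto\pm x+\mathrm{const}$. Hence $W^4$ is single-valued, and $d\log W=-g_1dx$ is a meromorphic form on $X$. We read its poles from \eqref{eq:crum}. At a moving branch point, $W$ has order $(m_j^2-1)/8$ at $p_j(\tau)$ and the opposite order at $p_j(\sigma)$. At a point of $Z$, the differential $(u_\tau-u_\sigma)dx^2$ has at most a simple pole. Taking $x$ centered there, this gives $g_1'=O(|x|^{-2+\delta})$ for some $\delta>0$, so $g_1dx$ has no pole. Therefore $W^4$ is a meromorphic function with divisor
$$\sum_j\frac{m_j^2-1}2\,\big(p_j(\tau)-p_j(\sigma)\big).$$
Some $p_j$ moves, by Lemma \ref{lem:liouville}(1). If it were the only one, the uncountably many points $p_j(\tau)$, $\tau\in\Delta'$, would differ by torsion points of the Jacobian. This is impossible, since $X$ embeds in its Jacobian.
\end{proof}

\section{Rigidity and algebraicity}\label{sec:rigid}

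We now show that a degenerate leaf cannot be deformed. It is then algebraic, and this leads to a contradiction.

\subsection{Degenerate leaves are isolated}

\begin{proposition}\label{prop:rigid}
Let $B\subset\Pl$ be a connected locally closed submanifold on which the holonomy is non-elementary. Suppose that, on $TB$, the kernel of $d\hol$ has constant rank $n$, and its intersection with $\ker d\pi$ has constant rank $r=n-3g+4>0$. Then $\dim B=n$.
\end{proposition}
\begin{proof}
We may replace $B$ by any non-empty open subset, and we do so freely. Near each of its points, $B$ is the preimage under $\hol$ of a submanifold of $\chi(S)$, and its leaves are locally degenerate. Choose a nowhere zero holomorphic family $\psi$ of differentials conormal to the images of the leaves.

The pairs $(\sigma,\e_0)$ with $\e_0$ central form an analytic subset of $B\times\C$. Its fibers over $B$ are discrete, and they are non-empty by Proposition \ref{prop:darboux}(1). So it contains the graph of a holomorphic function over some open set. After rescaling $\psi$, we may assume that $1$ is central throughout $B$.

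The holonomy of $\sigma^+=\sigma+\psi$ has all traces equal to $\pm2$, so it is conjugate into the translations. We may choose developing maps $F$ of $\sigma^+$, holomorphic in $\sigma$, with $F\circ\gamma=F+\per(\gamma)$. We may also assume that the homomorphism $\per$ is zero either everywhere or nowhere on $B$.

\smallskip
\emph{Step 1: $\psi$ annihilates $d\pi(TB)$.} The equation $\sigma^++\e\psi$ is apparent for all $\e$. So Lemma \ref{lem:ob}(3) gives
\begin{equation}\label{eq:nores}
\Res_{p_j}\psi/dw=0
\end{equation}
for every projective chart $w$ of $\sigma^+$ which is finite at $p_j$. In particular the meromorphic form $\eta=\psi/dF$ has no residues.

By variation of constants, the derivative at $\e=1$ of $\tr^2\hol(\sigma+\e\psi)(\gamma)$ is a non-zero constant times $\per(\gamma)\int_\gamma\eta$. It vanishes for all $\gamma$, because $1$ is central. A group is not the union of two proper subgroups. So if $\per\neq0$, then $\eta=dh$ for a meromorphic function $h$.

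Let $\delta$ be a tangent vector to $B$. Cover $X$ by discs $V_\alpha$ whose overlaps avoid the branch points. Choose coordinates on them which vary holomorphically with $\sigma$ and are centered at the branch points. Choose branches $F_\alpha$ of $F$, so that $t_{\alpha\beta}=F_\alpha-F_\beta$ is a locally constant cocycle. If $\per=0$, take $t_{\alpha\beta}=0$ and omit the terms containing it below.

Put $\zeta_\alpha=(\delta F_\alpha)\,\partial_F$. Up to sign, $d\pi(\delta)$ is represented by the cocycle
$$\zeta_\alpha-\zeta_\beta-(\delta t_{\alpha\beta})\,\partial_F.$$
Each $\zeta_\alpha$ is holomorphic, except for a constant multiple of $\partial_w$ at a branch point. By \eqref{eq:nores}, $\psi\zeta_\alpha=dk_\alpha$ for a meromorphic function $k_\alpha$ on $V_\alpha$. So the product of the cocycle with $\psi$ is the differential of the cocycle of holomorphic functions $k_\alpha-k_\beta-(\delta t_{\alpha\beta})h$. The map $d:H^1(X,\mathcal O_X)\to H^1(X,K_X)$ is zero. Hence $\langle\psi,d\pi(\delta)\rangle=0$.

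\smallskip
\emph{Step 2: if $\dim B>n$, the lines $\sigma+\e\psi$ lie locally in $B$.} By Step 1, $\pi|_B$ has constant rank $3g-4$. We may assume that it is a submersion with connected fibers onto a hypersurface. On the fiber $B_X$ over $X$ we have $\psi=s\psi_0$, where $\psi_0\in Q(X)$ is fixed and $s:B_X\to\C^*$ is holomorphic.

The structures $\sigma^+$, for $\sigma\in B_X$, lie in the second tame set of Lemma \ref{lem:tame}. By Lemma \ref{lem:liouville}(2), the point $\varrho(t)=\hol(\sigma^++t\psi_0)$ does not depend on $\sigma\in B_X$. Thus
$$\hol(\sigma+\e\psi)=\varrho\big((\e-1)s(\sigma)\big),\qquad\sigma\in B_X.$$
Setting $\e=0$, we see that $\hol$ has rank at most one on $B_X$. So $\dim B\leq n+1$.

Suppose that $\dim B=n+1$. Then $\dim B_X=r+1$, so $\hol$ and $s$ are non-constant on $B_X$, and $s$ is an open map. For small $\e$ there is $\sigma_1\in B_X$ close to $\sigma$ with $s(\sigma_1)=(1-\e)s(\sigma)$. Then $\sigma+\e\psi$ has the same holonomy as $\sigma_1$, and therefore belongs to $B$.

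\smallskip
\emph{Step 3: a contradiction.} The map $\hat\pi$ is constant on these lines, so it has rank at most $n$ on $B$. It has generic rank $n$ on each leaf. After shrinking $B$, it maps $B$ onto an $n$-dimensional manifold $\hat Y$, and it is a local biholomorphism from each leaf to $\hat Y$.

Choose $j$ such that $p_j$ is non-constant on a fiber of some leaf. Then $m_j=2\nu+1$ by Proposition \ref{prop:line}, and we may assume that $\psi(p_j)\neq0$ throughout $B$. Let $z$ be adapted to $\sigma$ at $p_j$. At the point $\sigma+\e\psi$, the vector $d\hat\pi(\partial_j)$ is a non-zero multiple of the class of $y_{\e\psi}^2\,\partial_z$. This class is polynomial in $\e$ and tangent to $\hat Y$ for small $\e$. So each of its coefficients is tangent to $\hat Y$.

By Lemma \ref{lem:ob}(2), the coefficient of $\e^\nu$ is a non-zero multiple of the class of $\partial_z$. This is the vector which moves $p_j$ and fixes $X$ and the other points. Thus $\hat Y$ is everywhere tangent to this direction. Lift an integral curve to a leaf. We obtain a disc in a fiber along which only $p_j$ moves, contrary to Proposition \ref{prop:darboux}(2).
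\end{proof}

\subsection{Proof of the main theorem}

We use the following theorem of Corlette and Simpson \cite{CS08}, in the form extended by Loray, Pereira and Touzet.

\begin{theorem}[{\cite[Corollary B]{LPT16}}]\label{thm:cs}
Let $V$ be a quasiprojective manifold, and let $\pi_1(V)\to\slc$ be a representation which is not virtually abelian. Then its projectivization factors through a morphism from $V$ to one of the following:
\begin{enumerate}
\item an orbicurve;
\item a polydisk Shimura modular orbifold $\mathbb D^N/\Gamma$, equipped with one of its tautological representations.
\end{enumerate}
\end{theorem}

In the second case we need only that $\Gamma$ is a discrete subgroup of $\mathrm{Aut}(\mathbb D)^N$ and that the tautological representations $\Gamma\to\pslc$ are faithful \cite[\S1.1]{LPT16}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
The locus where the rank is not maximal is analytic, and the principal stratum is open and dense in $\M_{k,\rho}$. So it suffices to show that there is no degenerate set. Suppose that $U\subseteq\M_{\lambda,\rho}$ is a connected one. By Proposition \ref{prop:line}, $\pi$ has rank $3g-4$ on $U$.

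\smallskip
\emph{Step 1: the leaf is algebraic.} The space $\Pl$ covers the algebraic variety of structures of type $\lambda$ on pointed curves with a level three structure. Let $B$ be a smooth Zariski open subset of the Zariski closure of the image of $U$. It is irreducible, and it still meets the image of $U$ after any further Zariski shrinking. Let $\mathcal X\to B$ be the family of curves. Choose a rational function $x$ on $\mathcal X$ which is non-constant on the fibers. The equations are then given by a rational function $u$ on $\mathcal X$.

By \S\ref{sec:goldman}, a vector $\delta\in TB$ lies in the kernel of $d\hol$ if and only if $\delta u=\mathcal Dv$ for a single-valued vector field $v$, where $\delta u$ is taken at fixed $x$. Such a $v$ is of the form $(\delta f)\partial_f$ for a developing map $f$. So it is meromorphic, with poles bounded by a fixed divisor. This is a condition of linear algebra over the function field of $B$. After shrinking $B$, both $\ker d\hol$ and $\ker d\hol\cap\ker d\pi$ are algebraic subbundles of $TB$.

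At points of $U$ their ranks are $n$ and $n-3g+4>0$. Near such a point Proposition \ref{prop:rigid} applies, and gives $\dim B=n$. Hence $\hol$ is constant on an open subset of the universal cover of $B$, and therefore on all of it.

\smallskip
\emph{Step 2: a branched hyperbolic structure.} The centralizer of $\rho$ is trivial. So $\rho$ extends to $\pi_1(\mathcal X)$, and the developing maps fit together into an equivariant holomorphic map $f$. Let $V\subset\mathcal X$ be a quasiprojective Zariski open set, disjoint from the branch points, on which $x$ is a coordinate along the fibers. The monodromy of the pair $(f,1)/\sqrt{\partial f/\partial x}$ lifts the representation to $\slc$ on $V$. So Theorem \ref{thm:cs} applies.

Let $B'\subset B$ be a small ball over which $V$ is a topologically trivial family of punctured surfaces. We claim that, after shrinking $B'$, there is a representation $\rho':\pi_1(S)\to\mathrm{Aut}(\mathbb D)$ such that every $X_b$, $b\in B'$, has a non-constant $\rho'$-equivariant holomorphic map $\widetilde X_b\to\mathbb D$. In both cases of Theorem \ref{thm:cs}, the morphism is non-constant on the fibers, because $\rho$ has infinite image.

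In case (1), the morphism extends to a finite map from $X_b$ to a compact curve $\Sigma$. Give each point of $\Sigma$ the order of the image in $\pslc$ of a small loop around it. Since $\rho$ has no local monodromy, this order is finite and divides all the ramification indices above the point. We obtain a compact orbifold, and an orbifold map to it from $X_b$, through which $\rho$ factors. This orbifold is hyperbolic, since $\rho$ is not virtually abelian. Lifting to universal covers proves the claim.

In case (2), loops around the punctures are trivial in $\Gamma$, by faithfulness. So the morphism lifts to an equivariant map from $\widetilde X_b$, minus a discrete set, to $\mathbb D^N$. This map is bounded, so it extends to $\widetilde X_b$. We take one of its non-constant coordinates.

In both cases $\rho'$ does not depend on $b$, by topological triviality.

\smallskip
\emph{Step 3: counting dimensions.} These maps define branched hyperbolic structures on the $X_b$, with holonomy $\rho'$. If $k'$ is the total branching order, the area is $2\pi(2g-2-k')$, so $k'\leq2g-3$. The Euler class of $\rho'$ is $\pm(2g-2-k')\neq0$, so $\rho'$ is non-elementary. Hence
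$$\pi(B')\subseteq\bigcup_{k'\leq2g-3}\pi(\M_{k',\rho'}).$$
The right-hand side is a countable union of holomorphic images of manifolds of dimension at most $2g-3$. The left-hand side contains a submanifold of dimension $3g-4$. Since $3g-4>2g-3$ for $g\geq2$, this is impossible.
\end{proof}

\end{document}
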